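\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\key}{\operatorname{key}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\IN}{\mathrm{in}}
\newcommand{\OUT}{\mathrm{out}}
\newcommand{\Probe}{\mathsf{Probe}}

\title{Closest Minimum Vertex Cuts, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pettie and Yin proved that a graph with vertex connectivity $\kappa$ can be preprocessed, in $\tilde O(m+\poly(\kappa)n)$ time, into an $O(\kappa n)$-space data structure that answers pairwise $(\kappa+1)$-connectivity queries in constant time and reports separating $\kappa$-cuts. We give a short proof of the whole theorem, including the construction time.

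A query is one comparison and one table lookup, and is justified by a single uncrossing argument. The construction takes the vertices in random order and runs $2\kappa$ depth-first searches from each. It finds the closest $\kappa$-cuts of all vertices in $O(m+\kappa^3n\log^2 n)$ time, improving the original $\tilde O(m+\kappa^4 n)$ bound.
\end{abstract}

\section{Introduction}

A compact representation of minimum cuts usually rests on a description of how two such cuts can cross. For edge cuts the description is short, and it leads to the Gomory-Hu tree~\cite{GH} and the cactus~\cite{DKL}. Vertex cuts cross in more complicated ways. A basic test of our understanding is the following problem: preprocess a graph with vertex connectivity $\kappa$ so that, given $u$ and $v$, we can produce a $\kappa$-cut separating them or report that there is none. Three solutions form the background to this paper.

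\begin{description}
\item[Wheels.] Cohen, Di Battista, Kanevsky, and Tamassia (1993)~\cite{CDKT} arranged crossing cuts into wheels and outlined a data structure of size $O(\kappa^3n)$.

\item[Closest Cuts.] Pettie and Yin (2021)~\cite{PY} achieved $O(\kappa n)$ space, $O(1)$ query time, and randomized $\tilde O(m+\kappa^4n)$ construction time by storing the cut \emph{closest} to each vertex. Their query algorithm has five cases. Their construction treats very small, unbalanced, and balanced cuts separately, using the local cut algorithm of Forster et al.~\cite{FNSYY}, a procedure for expanding cuts, and the Picard-Queyranne dag~\cite{PQ}. Both parts are analyzed through a classification of pairs of minimum cuts.

\item[Laminar Families.] Nutov (2022)~\cite{Nutov} found a substantially simpler proof of the space and query bounds, and extended them to subset connectivity. He uses a coloring argument to divide the sides of the closest cuts into $2\kappa+1$ laminar families, stores each family as a tree supporting ancestor queries, and handles adjacent pairs with Mader's critical cycle theorem. His construction takes polynomial time, and he leaves its efficiency to future work.
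\end{description}

To our knowledge, Nutov's is the simplest existing proof of the space and query bounds, while the original proof is the only one that also gives the construction time. In this paper we simplify both halves. The result is Theorem~\ref{thm:main}, which contains Theorems 7 and 11 of~\cite{PY}.\footnote{Theorem numbers refer to the February 2021 arXiv version.} It comes from two observations.

First, \emph{the smaller side decides}. Of the cuts closest to $u$ and to $v$, only the one with the smaller side needs to be consulted, whether or not $u$ and $v$ are adjacent. We therefore never have to test whether a vertex lies in the larger side, which is the task that called for laminar families. Mader's theorem and the classification are not needed either.

Second, \emph{a random order makes ordinary flow computations local}. We send $\kappa$ units of flow from the $i$th vertex to its predecessors. A search stops when it finds an unused predecessor, so this touches only $O(\kappa n/i)$ vertices in expectation. The cut closest to $v$ is found when the first vertex of its side is processed, whatever the size of that side.

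Besides Menger's theorem and augmenting paths, the proof uses two standard tools: Nagamochi-Ibaraki sparsification and perfect hashing.

\subsection{Related Work}

\paragraph{Tight Sets.}
What we store is essentially what Pettie and Yin store. Closest cuts, the threshold $\lceil (n-\kappa)/2\rceil$, and the use of side sizes and identifiers in queries are all theirs, as is the idea of extracting many closest cuts from one flow. We follow Nutov~\cite{Nutov} in working with tight sets and submodularity. Lemma~\ref{lem:uncross} is folklore from the literature on connectivity augmentation; see Jord\'an~\cite{Jordan}.

\paragraph{Flow Algorithms.}
Sending flow from each vertex to its predecessors is the basis of Even's connectivity test~\cite{Even}. Karzanov and Timofeev~\cite{KT} used a similar scheme to list chains of minimum edge cuts. The correspondence between minimum cuts and closed sets of a residual network is due to Picard and Queyranne~\cite{PQ}. Forster et al.~\cite{FNSYY} keep augmenting searches local by ending them at random places. In our algorithm the random order supplies these places at all scales at once, and the costs add up to a harmonic sum, much as in Cohen's least-element lists~\cite{Cohen}.

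\paragraph{Other Representations.}
For arbitrary graphs and a threshold $k$, the labels of Hsu and Lu~\cite{HL} decide $k$-connectivity of pairs in $O(kn)$ total space, but do not report cuts. Pettie, Saranurak, and Yin~\cite{PSY} gave an oracle with $O(kn\log n)$ space and $O(\log n)$ query time, and proved that $\Omega(kn)$ bits are necessary. Nutov~\cite{Nutov26} extended this lower bound to $k$-connected graphs. Bourneuf, Carmesin, Kurkofka, and Planken~\cite{BCKP} recently obtained an approximate cactus representation of all minimum vertex cuts.

\subsection{Organization}
Section~\ref{sec:prelim} introduces tight sets, and Section~\ref{sec:closest} proves that the smaller side decides. Section~\ref{sec:ds} presents the data structure and its construction. Section~\ref{sec:conclusion} closes with two questions. For completeness, Appendix~\ref{app} gives a condensed proof of the classification theorem of~\cite{PY}, which is not used elsewhere in this paper.

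\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple connected graph with $m$ edges and $V=\{1,\dots,n\}$. Space is measured in $O(\log n)$-bit words. A \emph{cut} is a set of vertices whose deletion disconnects $G$, and the resulting components are its \emph{sides}. Let $\kappa$ be the minimum size of a cut. As in~\cite{PY}, we assume $\kappa<n/4$.

Let $\kappa(u,v)\ge\kappa$ be the maximum number of internally disjoint $u$-$v$ paths. By Menger's theorem, $\kappa(u,v)=\kappa$ if and only if $u$ can be separated from $v$ by deleting either $\kappa$ other vertices, or $\kappa-1$ other vertices and the edge $uv$. We call either kind of set a \emph{$\kappa$-cut separating $u$ and $v$}.

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. If $X$ is nonempty then $N(X)$ is either a cut or all of $V\setminus X$. Hence
\begin{equation}\label{eq:expand}
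|N(X)|\ge\kappa \qquad\text{whenever } 1\le |X|\le n-\kappa .
\end{equation}
Call $X$ \emph{tight} if $|N(X)|=\kappa$. By~\eqref{eq:expand}, every side of a minimum cut is tight. So is every set of exactly $n-\kappa$ vertices, and therefore each vertex belongs to some tight set.

\begin{lemma}\label{lem:uncross}
If $X$ and $Y$ are tight, $X\cap Y\ne\emptyset$, and $|X\cup Y|\le n-\kappa$, then $X\cap Y$ and $X\cup Y$ are tight.
\end{lemma}
\begin{proof}
The function $|X\cup N(X)|$ is the size of a union of closed neighborhoods, so it is submodular. Subtracting $|X|$ preserves submodularity. Thus
\[
|N(X\cap Y)|+|N(X\cup Y)|\le |N(X)|+|N(Y)|=2\kappa,
\]
and by~\eqref{eq:expand} both terms on the left are at least $\kappa$.
\end{proof}

\section{Closest Cuts}\label{sec:closest}

For each vertex $u$, fix a tight set $C(u)\ni u$ of minimum cardinality. It induces a connected subgraph, because the component containing $u$ has its neighborhood inside $N(C(u))$ and is therefore tight.

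\begin{lemma}\label{lem:inside}
If $X$ is tight, $u\in X$, and $|C(u)|+|X|\le n-\kappa+1$, then $C(u)\subseteq X$.
\end{lemma}
\begin{proof}
The two sets share $u$, so their union has at most $n-\kappa$ vertices. By Lemma~\ref{lem:uncross}, $C(u)\cap X$ is tight, and by minimality it equals $C(u)$.
\end{proof}

Let $t=\lceil (n-\kappa)/2\rceil=\lfloor (n-\kappa+1)/2\rfloor$, and suppose $|C(u)|\le t$. By Lemma~\ref{lem:inside}, $C(u)$ is then the \emph{unique} smallest tight set containing $u$. Since $t<n-\kappa$, the set $N(C(u))$ is a minimum cut with side $C(u)$. This is the \emph{closest cut} to $u$, written $\operatorname{Sm}(u)$ in~\cite{PY}. Define
\begin{align*}
\key(u)&=\bigl(|C(u)|,\ \min C(u)\bigr),\\
B(u)&=\{w\in N(C(u)) \mid w \text{ has a neighbor in } C(u)\setminus\{u\}\}.
\end{align*}
If instead $|C(u)|>t$, then $u$ has no closest cut, and we put $\key(u)=\infty$ and $B(u)=\emptyset$. Keys are compared lexicographically, with $\infty$ largest.

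\begin{theorem}\label{thm:decide}
Let $u\ne v$ and $\key(u)\le\key(v)$. Then
\[
\kappa(u,v)=\kappa \quad\Longleftrightarrow\quad \key(u)\neq\key(v)\ \text{ and }\ v\notin B(u).
\]
In this case a $\kappa$-cut separating $u$ and $v$ is obtained from $N(C(u))$ by replacing $v$, if it is present, with the edge $uv$.
\end{theorem}
\begin{proof}
Suppose $\kappa(u,v)=\kappa$. Delete a $\kappa$-cut separating $u$ and $v$, and let $X\ni u$ and $Y\ni v$ be their components. Both are tight in $G$ by~\eqref{eq:expand}; if the edge $uv$ was deleted, it contributes one neighbor to each. At least $\kappa-1$ vertices were deleted, so
\[
|X|+|Y|\le n-\kappa+1 .
\]
One of $X,Y$ thus has size at most $t$, so the smaller key, $\key(u)$, is finite and $|C(u)|\le|C(v)|\le|Y|$. Lemma~\ref{lem:inside} now gives $C(u)\subseteq X$. Since $v$ has no neighbor in $X\setminus\{u\}$, we have $v\notin B(u)$. If the keys were equal, the same argument would give $C(v)\subseteq Y$, and the disjoint sets $C(u)$ and $C(v)$ would have the same minimum.

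Conversely, suppose $\key(u)<\key(v)$ and $v\notin B(u)$. If $v\in C(u)$, then $|C(v)|\le|C(u)|\le t$, and Lemma~\ref{lem:inside} gives $C(v)\subseteq C(u)$, contradicting $\key(u)<\key(v)$. Hence $v\notin C(u)$, and the only possible edge between $C(u)$ and $v$ is $uv$. Deleting the stated set therefore keeps $u$ and $v$, and destroys every edge leaving $C(u)$.
\end{proof}

\section{A Data Structure for Connectivity and Cut Queries}\label{sec:ds}

\begin{theorem}\label{thm:main}
There is a data structure of size $O(\kappa n)$ that, given $u\neq v$, decides in $O(1)$ time whether $\kappa(u,v)=\kappa$ or $\kappa(u,v)\ge\kappa+1$. In the first case it lists a $\kappa$-cut separating $u$ and $v$ in $O(\kappa)$ time.

Given $G$ and $\kappa$, the data structure and all closest cuts can be computed, with high probability, in $O(m+\kappa^3n\log^2n)$ time. If $\kappa$ is not given, the time is $\tilde O(m+\kappa^3n)$.
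\end{theorem}

\paragraph{The Data Structure.}
The \emph{record} of a vertex $u$ consists of $\key(u)$ and, if the key is finite, the sets $N(C(u))$ and $B(u)$. We keep $B(u)$ in a perfect hash table~\cite{FKS}, which takes $O(\kappa)$ space, is built in $O(\kappa)$ expected time, and answers lookups in $O(1)$ worst-case time.

\paragraph{Queries.}
Name the two vertices so that $\key(u)\le\key(v)$. If the keys are equal or $v\in B(u)$, answer $\kappa(u,v)\ge\kappa+1$. Otherwise answer $\kappa(u,v)=\kappa$, and on request list the cut given by Theorem~\ref{thm:decide}. This proves the first half of Theorem~\ref{thm:main}.

\subsection{Computing the Records}

\paragraph{Sparsification.}
Given $k$, the algorithm of Nagamochi and Ibaraki~\cite{NI} finds in $O(m)$ time a spanning subgraph $H$ that is a union of $k$ forests, such that the ends of each discarded edge are joined by $k$ internally disjoint paths in $H$. Take $k=\kappa+1$. Deleting at most $\kappa$ vertices and edges then leaves the same components in $H$ as in $G$, so the two graphs have the same connectivity, $\kappa$-cuts, and sides. We replace $G$ by $H$. From now on, any $q$ vertices span $O(\kappa q)$ edges.

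\paragraph{The Network.}
Split each vertex $v$ into two \emph{nodes} joined by a unit-capacity arc $(v_\IN,v_\OUT)$, called the \emph{arc of $v$}. Replace each edge $uv$ by infinite-capacity arcs $(u_\OUT,v_\IN)$ and $(v_\OUT,u_\IN)$.

Let $T$ be a set of at least $\kappa$ vertices, and let $x\notin T$. The \emph{source} is $x_\OUT$, and the \emph{sinks} are the nodes $w_\OUT$ with $w\in T$. Consider a node set $Z$ that contains the source and no sink. Its \emph{capacity} is the total capacity of the arcs leaving it. Let $V(Z)=\{v\mid v_\OUT\in Z\}$. This set contains $x$ and avoids $T$, so~\eqref{eq:expand} applies to it. If $Z$ has finite capacity, then the arc of every vertex of $N(V(Z))$ leaves $Z$. Hence the capacity is at least $\kappa$, and a flow of value $\kappa$ exists.

Fix an integral flow of value $\kappa$, with source-to-sink paths $P_1,\dots,P_\kappa$. These paths share only the source. Call a set $Z$ as above \emph{closed} if no residual arc leaves it, or equivalently, if its capacity is exactly $\kappa$. The preceding paragraph then shows the following.
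\begin{itemize}
\item[$(*)$] If $Z$ is closed, then $V(Z)$ is tight and the arcs leaving $Z$ are exactly the arcs of the vertices in $N(V(Z))$. Each path $P_j$ uses exactly one of them.
\end{itemize}

\paragraph{The Procedure $\Probe(x,T)$.}
A \emph{search} is a depth-first search of the residual network that starts at the source and halts as soon as it visits a sink. The procedure makes $2\kappa$ searches.
\begin{enumerate}
\item Starting from the zero flow, use $\kappa$ searches to find $\kappa$ successive augmenting paths. Let $P_1,\dots,P_\kappa$ be the paths of the resulting flow.
\item For each $j=1,\dots,\kappa$, run a new search, called \emph{sweep $j$}. Whenever it runs out of arcs to explore, the set $Z$ of nodes it has visited is closed. \emph{Report} $V(Z)$, and resume the search from the head of the arc by which $P_j$ leaves $Z$.
\end{enumerate}
Each sweep reports a strictly increasing, possibly empty, chain of tight sets, and then halts at a sink. Reported sets are not written out in full.

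\begin{lemma}\label{lem:capture}
If $x\in C(v)$ and $C(v)\cap T=\emptyset$, then $\Probe(x,T)$ reports $C(v)$.
\end{lemma}
\begin{proof}
Write $C=C(v)$. The node set
\[
\widehat C=\{w_\OUT\mid w\in C\}\cup\{w_\IN\mid w\in C\cup N(C)\}
\]
has capacity $\kappa$, so it is closed. Write $N(C)=\{s_1,\dots,s_\kappa\}$, where $P_j$ leaves $\widehat C$ by the arc of $s_j$.

Sweep $j$ starts inside $\widehat C$ and ends outside it. No residual arc leaves $\widehat C$, so the sweep first gets out by resuming across an arc of $P_j$, which must be the arc of $s_j$. Just before doing so, it reports a set $X_j$. By $(*)$ this set is tight, with
\[
x\in X_j\subseteq C \qquad\text{and}\qquad s_j\in N(X_j).
\]
Repeated use of Lemma~\ref{lem:uncross} shows that $Y=X_1\cup\dots\cup X_\kappa\subseteq C$ is tight. Its neighborhood contains $s_1,\dots,s_\kappa$, and hence contains nothing else. Since $C$ is connected, $Y=C$. Thus some $X_j$ contains $v$, and $X_j=C$ by the minimality of $C(v)$.
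\end{proof}

\paragraph{Updating the Records.}
Every vertex starts with key $\infty$. When a sweep reports a set $X$ with $|X|\le t$, it \emph{offers} $X$ to each $v\in X$ that was not in an earlier set of the same sweep. If $X$ is the smallest set offered to $v$ so far, we rewrite the record of $v$ with $X$ in the role of $C(v)$.

An offer takes $O(\kappa)$ time, as follows. The sweep maintains $|X|$ and $\min X$. By $(*)$, each flow path meets a closed set in a prefix, so $N(X)$ can be read from $\kappa$ pointers that only move forward along the paths. For each $w$, the sweep also notes the first two arcs of the form $(u_\OUT,w_\IN)$ that it examines. When $X$ is reported, it has examined exactly those with $u\in X$. These notes therefore tell us whether $w\in N(X)$ has a neighbor in $X\setminus\{v\}$.

\begin{lemma}\label{lem:time}
Fix a set $R$ of $\kappa$ vertices and a vertex $x\notin R$. Let $T$ consist of $R$ and a uniformly random set of $i-1$ vertices from $V\setminus(R\cup\{x\})$. Then $\Probe(x,T)$, including its offers, takes $O(\kappa^3n/i)$ expected time.
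\end{lemma}
\begin{proof}
The network is built once, in advance, and $T$ is given as a bit array. Say that a vertex is \emph{touched} if some search visits one of its nodes, and let $q$ be the number of touched vertices.

Each node $w_\IN$ has exactly one outgoing residual arc, to which we keep a pointer. It is the arc of $w$ if that arc carries no flow, and otherwise the reverse of the arc bringing flow to $w_\IN$. A depth-first search visits the head of every residual arc it examines, so by sparsity each search examines $O(\kappa q)$ arcs. A sweep also makes at most $q$ reports and $q$ offers. The $2\kappa$ searches thus take $O(\kappa^2q)$ time, including the time to erase their marks and flow. It remains to show that $\mathbb E[q]=O(\kappa n/i)$.

At most $2\kappa$ vertices of $T$ are touched, because each of them is the place where some search halts. Indeed, suppose a search visits $w_\IN$ with $w\in T$. If the arc of $w$ carries flow, then an earlier search halted at $w_\OUT$. If not, the present search halts there on its next step.

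The procedure need not know whether $w\in T$ until it first touches $w$, so reveal this information only then. Given the answers so far, the remaining random elements of $T$ are uniformly distributed among the untouched vertices of $V\setminus(R\cup\{x\})$. The answers for $V\setminus(R\cup\{x\})$ may therefore be read, in order, from a uniformly random binary string of length $n-\kappa-1$ with $i-1$ ones. The ones divide the zeros into $i$ possibly empty runs, each of expected length at most $n/i$ by symmetry. We read at most $2\kappa$ ones, and hence at most the first $2\kappa+1$ runs. Counting $R$ and $x$ as well,
\[
\mathbb E[q]\le(\kappa+1)+2\kappa+(2\kappa+1)\,n/i=O(\kappa n/i).\qedhere
\]
\end{proof}

\paragraph{The Algorithm.}
Perform $\Theta(\log n)$ independent \emph{passes}, keeping the records from one pass to the next. A pass consists of two steps.
\begin{enumerate}
\item Choose a uniformly random vertex $y$, and let $R$ be any set of $\kappa$ neighbors of $y$.
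\item Put $V\setminus R$ in uniformly random order $x_1,\dots,x_{n-\kappa}$. For $i=1,\dots,n-\kappa$, run
\[
\Probe\bigl(x_i,\ R\cup\{x_1,\dots,x_{i-1}\}\bigr).
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second half]
Every set offered to $v$ is tight, contains $v$, and has size at most $t$. If $|C(v)|>t$, then $v$ receives no offer and its key is correctly $\infty$. Otherwise $C(v)$ is the unique smallest set that can be offered to $v$, so it suffices that it be offered once.

Suppose $|C(v)|\le t$. At least $n-\kappa-t\ge (n-\kappa-1)/2\ge n/4$ vertices lie outside $C(v)\cup N(C(v))$. With probability at least $1/4$, the vertex $y$ is one of them, and then $R\cap C(v)=\emptyset$. Let $x_i$ be the first vertex of $C(v)$ in the order. By Lemma~\ref{lem:capture}, some sweep of the $i$th probe reports $C(v)$. The earlier sets of that sweep are smaller tight sets, so they do not contain $v$. Hence $C(v)$ is offered to $v$.

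By Lemma~\ref{lem:time}, a pass takes expected time $\sum_i O(\kappa^3n/i)=O(\kappa^3n\log n)$. Abandon any pass that exceeds eight times this bound, after completing the current offer. By Markov's inequality, each pass still offers $C(v)$ to $v$ with probability at least $1/4-1/8=1/8$. For any constant $c$, after $\lceil 8(c+1)\ln n\rceil$ passes all records are correct with probability at least $1-n^{-c}$. Finally, $O(\log n)$ attempts of $O(\kappa)$ time each suffice to build any one hash table with high probability. The total time is $O(m+\kappa^3n\log^2n)$.

If $\kappa$ is not given, we first compute it, with high probability, in $\tilde O(m+\kappa^3n)$ time. This can be done with the algorithm of~\cite{FNSYY}, as in~\cite{PY}, or directly by Remark~\ref{rem:kappa}.
\end{proof}

\begin{remark}\label{rem:kappa}
The same passes can test whether $\kappa\ge k$. Reject if some degree is less than $k$. Otherwise sparsify and run the passes with $k$ in place of $\kappa$, omitting the sweeps, and reject if a search fails to reach a sink. If $\kappa\ge k$, no search fails. If $\kappa<k$, let $X$ be the smallest side of a minimum cut. With probability at least $1/4$ the set $R$ avoids $X$, and then the first vertex of $X$ cannot send $k$ units of flow. The time analysis of Lemma~\ref{lem:time} applies unchanged. Doubling and binary search find $\kappa$ using $O(\log n)$ tests, all with $k\le2\kappa$.
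\end{remark}

\section{Conclusion}\label{sec:conclusion}

Pairwise $(\kappa+1)$-connectivity queries need little of the structure of minimum vertex cuts. The only fact about two cuts that we used, in either the queries or the construction, is Lemma~\ref{lem:uncross}.

Two questions remain about the construction. The $2\kappa$ searches of a probe may explore the same region again and again; can they share enough work to give $\tilde O(m+\kappa^2n)$ time? Also, Lemma~\ref{lem:capture} holds for every order, and the order is random only to make the probes fast. Can a good order be found deterministically in $\tilde O(m+\poly(\kappa)n)$ time?

\appendix
\section{The Classification of Pairs of Cuts}\label{app}

The following is Theorem 2 of~\cite{PY}, with its terminology written out. The counting argument is theirs. We shorten it by first asking whether some side of one cut misses the other cut.

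\begin{theorem}
Let $U\ne W$ be minimum cuts with sides $A_1,\dots,A_a$ and $B_1,\dots,B_b$, respectively. Put $T=U\cap W$, $W_i=W\cap A_i$, and $U_j=U\cap B_j$, and call the sets $A_i\cap B_j$ \emph{corners}. After renumbering the sides, one of the following holds.
\begin{description}
\item[Laminar.] $W\subseteq U\cup A_1$, and
\[
B_1\setminus A_1=(U\setminus W)\cup\bigcup_{i>1}A_i,\qquad
A_1\setminus B_1=(W\setminus U)\cup\bigcup_{j>1}B_j .
\]
\item[Small.] For one of the cuts, all sides but one lie inside the other cut and have at most $\kappa-1$ vertices in total.
\item[Wheel.] $a=b=2$ and $|U_1|=|U_2|=|W_1|=|W_2|>0$. Each corner $A_i\cap B_j$ is nonempty and has neighborhood $W_i\cup T\cup U_j$.
\item[Crossing Matching.] $a=b=2$, $|W_1|=|U_2|>0$, and $|W_2|=|U_1|>0$. The corners $A_1\cap B_1$ and $A_2\cap B_2$ are nonempty, and $A_1\cap B_2$ is empty. The set $(U\setminus U_2)\cup W_1$ is a minimum cut separating $A_1\setminus W$ from $U_2\cup A_2$. If $A_2\cap B_1\ne\emptyset$, then $|U_1|\ge|U_2|$.
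\end{description}
\end{theorem}
\begin{proof}
The neighborhood of any side is its whole cut. Suppose first that a side of one cut misses the other cut; by symmetry, say a side of $W$ misses $U$. It then lies in a side $A_1$ of $U$, so $W\subseteq U\cup A_1$. Each other side of $U$ misses $W$ and has a neighbor at every vertex of $U\setminus W\neq\emptyset$. These sides and $U\setminus W$ therefore lie in a single side $B_1$ of $W$. Thus $A_1\cup B_1=V\setminus T$. This condition is symmetric in the two cuts and gives the laminar case.

Now suppose all $W_i$ and $U_j$ are nonempty. If no two nonempty corners differ in both indices, then they all lie in one side, say $A_1$. The other sides of $U$ then lie in $W\setminus W_1$, which is the small case.

Otherwise we may assume that $A_1\cap B_1$ and $A_2\cap B_2$ are nonempty. A nonempty corner $A_i\cap B_j$ has its neighborhood inside $W_i\cup T\cup U_j$, so~\eqref{eq:expand} gives
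\begin{equation}\label{eq:corner}
|W_i|+|U_j|\ \ge\ \kappa-|T|\ =\ \sum_{l}|W_l|\ =\ \sum_l|U_l| .
\end{equation}
Adding~\eqref{eq:corner} for our two corners forces equality in both, and forces $a=b=2$. Hence $|W_1|=|U_2|$ and $|W_2|=|U_1|$. For the corner $A_2\cap B_1$, inequality~\eqref{eq:corner} now reads $|U_1|\ge|U_2|$, and for $A_1\cap B_2$ it reads $|U_2|\ge|U_1|$. If both of these corners are nonempty, we have the wheel case. If not, renumber so that $A_1\cap B_2=\emptyset$. Then $A_1\setminus W=A_1\cap B_1$ has neighborhood $W_1\cup T\cup U_1$, which gives the crossing matching case.
\end{proof}

\end{document}
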